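\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}\newcommand{\fm}{\mathfrak m}\newcommand{\so}{\mathfrak{so}}
\newcommand{\Wm}{\mathcal W_{\min,n}}\newcommand{\Wsb}{\mathcal W_n^{\mathrm{sb}}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\MW}{MW}\DeclareMathOperator{\hgt}{ht}
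\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\OG}{OG}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ob}{ob}

\title[Exact Mordell--Weil ranks in the whole transverse range]{Analytic density of exact Mordell--Weil ranks\\ in the whole transverse range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that Jacobian elliptic surfaces over $\PP^1_\C$ of Faltings height $n$ and Mordell--Weil rank at least $r$ are analytically dense in moduli when $r(n-1)\le10n-2$. For $n\ge3$ he obtained rank exactly $r$ when $r\le10$. We prove density of rank exactly $r$ in the whole range. When $n\ge3$ and the inequality is strict, every even positive-definite lattice of rank $r$ and sufficiently large minimum is the full Mordell--Weil lattice of a surface in any given open set. In the cases of equality $(n,r)=(3,14),(5,12),(9,11)$ the surfaces are rigid and the proof is arithmetic. It combines a subpolynomial bound for the Weil heights of most Noether--Lefschetz points with a count of their reductions modulo a prime.
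\end{abstract}

\maketitle

\section{Introduction}

A very general Jacobian elliptic surface over $\PP^1_\C$ of Faltings height $n\ge2$ has no non-zero section, but sections appear under arbitrarily small deformations. We ask which Mordell--Weil groups and lattices arise in this way. The difficulty is to produce the desired sections without producing any others.

We keep the notation of \cite{Park}. Thus $\Wm$ is the moduli stack of minimal Weierstrass fibrations of height $n$ over an unparameterized $\PP^1$. It has dimension $10n-2$. The dense open substack $\Wsb$ consists of the surfaces with only $\mathrm I_1$ singular fibres whose classifying morphism to $\overline{\mathcal M}_{1,1}$ has reduced ramification divisor. On $\Wsb$ the group $\MW(S/\PP^1)$ is an even positive-definite lattice under Shioda's pairing, and the canonical height $\widehat h$ is half the norm.

Each section imposes $n-1$ period equations. For $r(n-1)\le10n-2$, Park constructs a dense set of surfaces carrying $r$ independent sections whose period equations are transverse \cite[Thm.~1.2]{Park}. He makes the rank exactly $r$ when $n=2$ or $r\le10$ \cite[Cor.~1.4]{Park}. Our main theorem removes this restriction: the sections can always be taken to be a basis.

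\begin{Mthm}\label{main}
Let $n\ge2$ and $r\ge1$ satisfy $r(n-1)\le10n-2$. Every point of $\Wm$ is an analytic limit of pairwise non-isomorphic surfaces $[S_m]\in\Wsb$ with the following properties.
\begin{enumerate}
\item $\MW(S_m/\PP^1)\simeq\Z^r$, and the least canonical height of a non-zero section tends to infinity.
\item The $r(n-1)$ period equations of a basis of $\MW(S_m/\PP^1)$ have independent differentials at $S_m$.
\item The stack of surfaces with $r$ ordered sections is smooth of dimension $10n-2-r(n-1)$ at the point given by $S_m$ and this basis.
\end{enumerate}
\end{Mthm}

When the expected dimension is positive, we can also prescribe the height pairing.

\begin{thm}\label{lattices}
Let $n\ge3$ and $r\ge1$ satisfy $r(n-1)<10n-2$, and let $U\subset\Wm$ be a non-empty analytic open set. There is a constant $c(U)$ such that every even positive-definite lattice of rank $r$ and minimum greater than $c(U)$ is isometric to $\MW(S/\PP^1)$ for some $[S]\in U\cap\Wsb$ satisfying \textup{(2)} and \textup{(3)}.
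\end{thm}

A condition on the minimum is necessary, since the surfaces with a non-zero section of bounded height are nowhere dense \cite[Lem.~3.7]{Park}.

\begin{cor}\label{cor}
Let $n\ge2$ and $r\ge1$. If $r(n-1)\le10n-2$, the locus of rank exactly $r$ is analytically dense in $\Wm$. Otherwise the locus of rank at least $r$ lies in the union of a proper closed substack and a countable set.
\end{cor}

For $n\ge3$, equality $r(n-1)=10n-2$ holds for
\[
(n,r)=(3,14),\qquad(5,12),\qquad(9,11).
\]
These cases occupy most of the paper. The transverse surfaces are then countable in number, so there is no very general member, and differentiating periods cannot exclude a further section. We also have no bound for the height of such a section.

We fix $r-1$ sections, which leaves a family over a base $Z$ of dimension $n-1$. Let $b$ be the rank of its generic transcendental lattice. In a given open set, the classes of length at most $R$ produce $\gg R^b$ pairs consisting of a point of $Z$ and a Hodge class. We show that almost all of these pairs have Weil height $R^{o(1)}$. Most of their Galois conjugates therefore have good reduction at some prime $p$ of size a small power of $R$, and each is determined by its reduction. Frobenius confines the points with an unwanted section to $p^{O(1)}$ residue classes. A residue class can absorb a significant share of the pairs only if it is supersingular, and we show that the supersingular classes together absorb an arbitrarily small share.

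Density for $r=1$ goes back to Cox \cite{Cox}. Baldi--Klingler--Ullmo \cite{BKU1,BKU2} and Khelifa--Urbanik \cite{KU} use the geometric Zilber--Pink theorem to determine the generic Hodge classes on loci of positive dimension. Proposition~\ref{ZP} and the second half of Corollary~\ref{cor} are applications of their argument. Tayou--Tholozan \cite{TT}, using Eskin--Oh \cite{EO}, prove equidistribution of Hodge tuples with prescribed Gram matrices. Theorem~\ref{lattices} combines these two ideas.

The closest result on isolated points is due to Baldi--Binyamini--Daw--Urbanik \cite{BBDU}. They treat intersections of complementary dimension in Shimura varieties of abelian type, also by comparing two counts. Their tools are Masser--W\"ustholz estimates and Hecke correspondences, neither of which is available here. Our use of Frobenius descends from Raynaud \cite{Ra} and Buium \cite{Bu}; compare \cite{DP}. The transfer of Ax--Schanuel to large characteristic through finite jets follows Urbanik--Yang \cite{UY}. Counting in N\'eron--Severi lattices of reductions, with supersingular points as the main obstacle, follows Maulik--Shankar--Tang \cite{MST}.

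\begin{rmk}
The Zilber--Pink conjecture predicts that the countable set in Corollary~\ref{cor} can be omitted, so that rank $r$ is dense if and only if $r(n-1)\le10n-2$. We do not prove this converse.
\end{rmk}

\subsection{Outline of the paper}
Section~2 collects the Hodge theory, and Section~3 proves Theorem~\ref{lattices}. Section~4 bounds heights in the three rigid cases. Section~5 counts reductions and completes the proof of Theorem~\ref{main}.

\section{Primitive cohomology, monodromy, and period conditions}

Until the final proof we assume $n\ge3$, and put $h=n-1$, $N=10n-2$, $\ell=12n-4$.

\subsection{Transverse tuples}
The orthogonal complement $\Lambda$ of the fibre and zero section in $H^2(S,\Z)$ is even unimodular of rank $\ell$ and signature $(2h,N)$. On $\Wsb$, Shioda's map identifies the Mordell--Weil lattice with $\Lambda\cap H^{1,1}$, with the sign of the pairing reversed.

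For a polarized variation of weight two on a smooth base $Z$, write $\cH\supset F^1\supset F^2$ for the de Rham bundle, so that $F^1=(F^2)^\perp$. Write $\varepsilon(x,y)\colon\cH_y\to\cH_x$ for parallel transport between nearby points. For $v\in F^1_x$, let
\[
\theta_v\colon T_xZ\longrightarrow\cH_x/F^1_x
\]
be the differential of the period equations of the flat extension of $v$. A tuple $(v_a)$ is \emph{transverse} if the map $(\theta_{v_a})_a$ is surjective. We identify integral Hodge classes with algebraic de Rham Chern classes, suppressing the factor $2\pi i$. We use four results of \cite{Park}.
\begin{enumerate}
\item[(P1)] The period map of $\Wsb$ is an immersion (\S3.2).
\item[(P2)] If $rh\le N$, every point of $\Wsb$ has a transverse $r$-tuple of real primitive $(1,1)$-classes, and the points with an integral such tuple are dense (Lem.~3.8, Thm.~3.10).
\item[(P3)] For every $H$, the surfaces with a non-zero section of height at most $H$ are nowhere dense (Lem.~3.7).
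\item[(P4)] Property (2) of Theorem~\ref{main} implies property (3) (Prop.~3.22).
\end{enumerate}

We parametrize Weierstrass equations by $[\xi:\zeta]\in\PP^{10n+1}$ through
\begin{equation}\label{weier}
y^2=x^3+\Big(\sum_{i=0}^{4n}\xi_i^2z^i\Big)x+\sum_{j=0}^{6n}\zeta_j^3z^j .
\end{equation}
In the chart $\xi_0=1$, choose a dense open set $B=\{g\ne0\}\subset\A^{10n+1}_\Q$ that maps smoothly to $\Wsb$. Let $B_1\subset B$ be a dense open subset of a general rational $N$-plane, small enough to be \'etale over $\Wsb$. The monodromy of the Weierstrass family has finite index in $\mathrm O(\Lambda)$ \cite[\S4]{dJF}. As $B_1$ dominates the moduli stack, the same is true on $B_1$.

\subsection{Hodge loci of positive dimension}
The connected algebraic monodromy group of a variation is normal in its derived generic Mumford--Tate group, and is non-trivial if the period map is non-constant \cite{An}.

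\begin{prop}\label{ZP}
There is a dense Zariski open set $B_1^\circ\subset B_1$ with the following property. Let $L$ be a lattice of Hodge classes of rank $k\ge1$ at $x\in B_1^\circ$, and let $Z$ be a positive-dimensional component of its Hodge locus through $x$. Then $\dim Z=N-kh$, and the connected monodromy group of $Z$ is $\SO(L^\perp)$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the period domain. A special subvariety $Z$ with Mumford--Tate domain $\mathcal D_Z$ is atypical if $\codim_{B_1}Z<\codim_{\mathcal D}\mathcal D_Z$. When the generic adjoint Mumford--Tate group is simple, the atypical special subvarieties of positive period dimension are not Zariski dense \cite[Thm.~3.1]{BKU1}. Let $B_1^\circ$ be the complement of their closure.

Our $Z$ is special, and $\mathcal D_Z$ lies in the period domain of $L^\perp$, which has codimension $kh$. Since $Z$ is locally a component of the zero set of $kh$ functions,
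\[
kh\ge\codim_{B_1}Z\ge\codim_{\mathcal D}\mathcal D_Z\ge kh .
\]
So $\mathcal D_Z$ is open in the period domain of $L^\perp$. The Mumford--Tate Lie algebra therefore contains all Hodge components of $\so(L^\perp)$ other than the one of type $(0,0)$. The subalgebra they generate is an ideal, hence is all of this simple Lie algebra. Normality gives the monodromy group.
\end{proof}

\subsection{Two consequences of Ax--Schanuel}\label{AS}
In this subsection $Z$ is a smooth irreducible $\Qb$-variety of dimension $h$. It carries a variation coming from a family over $\Qb$, with Hodge numbers $(h,b-2h,h)$, where $b>4h$. We assume that the period map is an immersion and that the connected monodromy group is $\SO_b$. By normality, the monodromy remains $\SO_b$ after pullback by any non-constant morphism from a smooth irreducible variety whose image contains a Hodge generic point.

We use \cite[Thm.~A]{BCFN} in the following form.
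\begin{enumerate}
\item[(AS)] Let $Y$ be smooth and irreducible and carry a variation with connected semisimple algebraic monodromy group $G$. Let $P\to Y$ be the associated flat principal $G$-bundle. Suppose that an irreducible analytic germ in a horizontal leaf has Zariski dense image in $Y$, and lies in an algebraic subset of $P$ whose fibres have codimension at least $c$. Then the germ has dimension at most $\dim Y-c$.
\end{enumerate}
We pass to finite covers when necessary to make monodromy groups connected.

An ideal $I$ in a power series ring over a field has finite colength exactly when
\begin{equation}\label{jet}
\operatorname{colength}(I+\fm^{\mu+1})\le\mu\quad\text{for some }\mu,
\end{equation}
and then $\fm^\mu\subset I$. If the Taylor coefficients of the generators are regular functions of parameters, each $\mu$ gives a Zariski open condition. This applies to equations built from parallel transport.

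Let $\OG_e\to Z$ be the bundle of isotropic $e$-planes in $\cH$, for $1\le e\le h$.

\begin{lem}\label{flat}
Let $\Sigma\subset\OG_e$ be closed and defined over $\Qb$, with fibres of codimension at least $c$, where $c\le h$. After shrinking $Z$ and spreading out, the following holds in every sufficiently large characteristic. A horizontal isotropic subbundle of rank $e$, defined on any open subset of $Z$, belongs to $\Sigma$ only along a locus of dimension at most $h-c$.
\end{lem}

\begin{proof}
In characteristic zero, each point of $\OG_e$ determines a horizontal germ, and $\Sigma$ cuts out an ideal $I$ on it. This ideal has dimension at most $h-c$ exactly when it satisfies \eqref{jet} after adjoining $h-c$ suitable rational linear forms in local coordinates. The points where this fails thus form a closed subset of $\OG_e$.

The image of this subset in $Z$ is constructible. It contains no Hodge generic point, by (AS) applied to the Zariski closure of a branch of $I$. We may therefore remove its closure. Then finitely many choices of $\mu$ and of linear forms cover $\OG_e$, and this covering spreads out. In characteristic $p>\mu$, the Taylor coefficients of a horizontal subbundle up to order $\mu$ are given by the same formulas. So \eqref{jet} gives the assertion.
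\end{proof}

A \emph{configuration} consists of points $x_i\in Z$ for $0\le i<b^2$, similitudes $g_i\colon\cH_{x_i}\to\cH_{x_0}$, and a subspace $M\subset\cH_{x_0}$ of dimension at least two, such that
\begin{equation}\label{block}
M=\bigcap_{jb\le i<(j+1)b}g_iF^1_{x_i}\qquad\text{for each }0\le j<b .
\end{equation}
It is \emph{rigid} if the formal equations
\begin{equation}\label{conf}
\varepsilon(x_0,x_0')M'\subset g_i\,\varepsilon(x_i,x_i')F^1_{x_i'}\qquad(0\le i<b^2),
\end{equation}
in unknowns $x_i'$ near $x_i$ and $M'\subset\cH_{x'_0}$ near $M$, define a scheme of finite length.

\begin{lem}\label{rigid}
After shrinking $Z$, there are finitely many subvarieties $\Gamma_\alpha\subset Z\times Z$, defined over $\Qb$ and unramified over both factors, such that every non-rigid configuration in characteristic zero has $(x_i,x_j)\in\Gamma_\alpha$ for some $\alpha$ and some $i<j$.
\end{lem}

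\begin{proof}
The isotropic $h$-planes orthogonal to a given $2$-plane in $\C^b$ have codimension at least $2h$. Indeed, those meeting the $2$-plane have codimension at least $b-h-2\ge2h$. For the others, each successive basis vector satisfies two additional independent linear conditions. The $2$-plane has $2(b-2)$ parameters. Hence, for a finite index set $I$, the condition $\dim\bigcap_{i\in I}g_iF^1\ge2$ has codimension at least $2h|I|-2(b-2)$ in $\SO_b^I$.

Call $x,y\in Z(\C)$ \emph{linked} if their orthogonal Lie algebras are isomorphic as rational Hodge Lie algebras. The adjoint Hodge grading determines the original one, and the period map is an immersion. So each point is linked to only countably many points.

We claim that a complex configuration of Hodge generic, pairwise unlinked points is rigid. Take an analytic arc of solutions of \eqref{conf} through it. Let $I$ be the set of indices for which $x_i'$ is non-constant, and suppose $I\neq\emptyset$. Let $Y$ be a resolution of the Zariski closure of the arc in $Z^I$. Its monodromy Lie algebra surjects onto each factor of $\so_b^I$.

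If this algebra were proper, Goursat's lemma would make its projection to some pair of factors the graph of a rational isomorphism. That isomorphism spans the monodromy invariants in the corresponding $\operatorname{Hom}$, so it is a Hodge class by the theorem of the fixed part. Two of the points would then be linked. Thus the monodromy is $\SO_b^I$, and (AS) gives
\[
1\le h|I|-2h|I|+2(b-2).
\]
Hence $|I|<b$, so some block in \eqref{block} is disjoint from $I$. Therefore $\varepsilon(x_0,x_0')M'=M$ along the arc. Now (AS) for a single $i\in I$ gives $1\le h-2h$, which is absurd. So $I$ is empty and the arc is constant, proving the claim.

By \eqref{jet}, the non-rigid configurations form a closed subset of the variety of configurations. Consider one of its irreducible components. If some $x_i$ is not dominant on it, we remove the component by shrinking $Z$. Otherwise its very general point has a linked pair, so some projection $(x_i,x_j)$ has image of dimension $h$. The closure of this image is generically finite over both factors, and is unramified over both after shrinking $Z$.
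\end{proof}

\section{Realization of prescribed Mordell--Weil lattices}

The next lemma is a form of the equidistribution result used in \cite{EO,TT}. We include a proof because we need primitive embeddings.

\begin{lem}\label{embed}
Let $rh\le N$, and let $\mathcal V$ be a non-empty open set of negative-definite $r$-planes in $\Lambda_\R$. Every even negative-definite lattice of rank $r$, whose non-zero vectors are all sufficiently long, embeds primitively in $\Lambda$ with real span in $\mathcal V$.
\end{lem}

\begin{proof}
Suppose that $L_m$ are counterexamples whose shortest vectors have length tending to infinity. As $r\le N$ and $2r<\ell$, each $L_m$ embeds primitively in $\Lambda$ \cite[Thm.~1.12.4]{Nik}. Put $G=\SO(\Lambda_\R)^\circ$ and $\Gamma=G\cap\mathrm O(\Lambda)$. Fix $E\in\mathcal V$, put $H=\SO(E^\perp)^\circ$, and write $L_{m,\R}=g_m^{-1}E$ with $g_m\in G$.

The orbits $Hg_m\Gamma/\Gamma$ have finite volume, and $H$ is generated by unipotent elements. The group $g_m^{-1}Hg_m$ preserves no non-zero isotropic subspace, so it lies in no proper parabolic subgroup. By Dani--Margulis \cite{DM}, the invariant probability measures on these orbits do not diverge. By Mozes--Shah \cite[Thm.~1.1]{MS}, a subsequence converges to the homogeneous probability measure on an orbit $g'G'\Gamma/\Gamma$, where $G'$ is closed and connected and contains a $\Gamma$-conjugate of $g_m^{-1}Hg_m$ for all large $m$. Changing the embeddings by $\Gamma$, we may assume that $G'\supset\SO(L_{m,\R}^\perp)^\circ$.

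The orbits avoid the image of the open set $\{g:g^{-1}E\in\mathcal V\}$, so $G'\ne G$. Decompose
\[
\so(\Lambda_\R)=\so(L_{m,\R}^\perp)\oplus(L_{m,\R}^\perp\otimes L_{m,\R})\oplus\so(L_{m,\R})
\]
under the first summand. The Lie algebra of $G'$ meets the middle term in $L_{m,\R}^\perp\otimes E_1$ for some $E_1\subsetneq L_{m,\R}$. Taking brackets shows that $G'$ is the product of $\SO(E_0^\perp)^\circ$ with a compact subgroup of $\SO(E_0)$, where $E_0\ne0$ is the orthogonal complement of $E_1$ in $L_{m,\R}$.

By Borel density, $G'\cap\Gamma$ acts absolutely irreducibly on $E_0^\perp$, which has dimension greater than $\ell/2$. This characterizes $E_0^\perp$, so $E_0$ is rational and independent of $m$. All these $L_m$ then contain the fixed non-zero lattice $E_0\cap\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
By (P2), choose a transverse real $r$-tuple at a point of $B_1^\circ$ over $U$. By the implicit function theorem, every nearby real tuple is a transverse tuple of $(1,1)$-classes at some point of $B_1^\circ$ over $U$. Let $\mathcal V$ be the set of spans of these tuples.

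Lemma~\ref{embed} realizes the given lattice, with its sign reversed, as a primitive sublattice $L\subset\Lambda$ with a transverse Hodge germ of dimension $N-rh>0$. By Proposition~\ref{ZP}, no class in $\Lambda\smallsetminus L$ is Hodge on the whole germ. By Baire's theorem, some point of the germ has Hodge lattice exactly $L$. Finally apply (P4).
\end{proof}

\section{Weil heights of isolated Noether--Lefschetz points}

In this section and the next, $rh=N$, so $h\in\{2,4,8\}$. Fix a non-empty analytic open set $U\subset\Wm$. Implied constants depend only on the fixed geometric data unless indicated.

\subsection{The family and its local sheets}\label{setup}
By (P2), choose a transverse integral tuple $\gamma_1,\dots,\gamma_r$ at a point of $B_1^\circ$ over $U$. Let $Z_0$ be the irreducible component determined by $\gamma_1,\dots,\gamma_{r-1}$ in the scheme of $(r-1)$-tuples of sections over $B_1$. It is defined over $\Qb$, has dimension $h$, and is unramified over $B_1$.

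Let $Z\to Z_0$ be an \'etale morphism from a smooth irreducible affine $\Qb$-variety, to be specified in \S\ref{models}. Let $\iota\colon Z\to B$ be the induced map. The lattice $T=\langle\gamma_1,\dots,\gamma_{r-1}\rangle^\perp\subset\Lambda$ has rank
\[
b=\ell-r+1=19,\ 45,\ 94\qquad\text{for }h=2,\ 4,\ 8 .
\]
By Proposition~\ref{ZP}, the variation $T$ on $Z$ satisfies the hypotheses of \S\ref{AS}.

Choose $z_*\in Z(\Qb)$ mapping close to the original point of $Z_0$, and put $x_*=\iota(z_*)$. Choose real primitive $(1,1)$-classes $e_1,e_2$ at $x_*$ such that $e_1$ is transverse on $Z$ and $(e_1,e_2)$ is transverse on $B$. Both conditions are Zariski open. The first is non-empty because $\gamma_r$ is transverse on $Z_0$, and the second by (P2). Put $e_3=-e_1-e_2$, so that any two of the $e_i$ span the same plane.

Put $d=\dim B-h$. Choose general rational linear coordinates on $B$, and call the first $d$ of them $u$. Choose a general affine $2h$-plane $\Pi_*$ through $x_*$, defined over $\Qb$. The implicit function theorem gives a polydisc $B_*\Subset B$ centred at $x_*$, and disjoint closed balls $\Omega_i\subset\Lambda_\R$ of a common radius $\varrho$ centred at the $e_i$, with the following properties.
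\begin{enumerate}
\item[(i)] For $w\in\Omega=\bigcup\Omega_i$, the locus $\{x\in B_*:w\in F^1_x\}$ is a graph over the $u$-polydisc. Along it, the minor $J_0$ of $\theta_w$ in the last $h$ coordinates is non-zero.
\item[(ii)] If $w,w'$ lie in different balls, their graphs and $\Pi_*$ have an isolated common point in the concentric polydisc $\frac12B_*$.
\item[(iii)] Each $w\in\Omega_1$ is a transverse $(1,1)$-class on $Z$ at a point $z(w)$ near $z_*$, lying over $B_*$ and over $U$. The map $w\mapsto z(w)$ is a real analytic submersion.
\end{enumerate}
The last assertion holds because $\Lambda_\R$ surjects onto $(F^2)^\vee$.

Let $X\to B$ be the total space of $F^1$ in primitive cohomology. Embed it in an affine space over $\Q$ using the coordinates of $B$, the function $1/g$, and functions $a_i$ that are linear on the fibres. The integral Hodge classes with $|v^2|\le R^2$ form a closed algebraic subset $\mathcal Z(R)\subset X$, finite over $B$ \cite{CDK}. It is defined over $\Q$, because these classes are Chern classes.

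Put $\Lambda(R)=\Lambda\cap R\Omega$. The \emph{sheet} of $v\in\Lambda(R)$ is $\{(x,v):x\in B_*,\ v\in F^1_x\}\subset X$. Distinct sheets are disjoint. Since $\Lambda$ is discrete, each sheet is open in $\mathcal Z(CR)$ for a fixed $C$. It therefore lies on a unique irreducible component $Y_v$, of dimension $d$.

\subsection{Degrees}

\begin{lem}\label{degree}
For $R\ge1$, the $d$-dimensional components of $\mathcal Z(R)$ have total degree $O(R^\ell)$.
\end{lem}

\begin{proof}
Let $Y$ be such a component, and let $\delta(Y)$ be its number of points over a general $h$-plane. The Hodge metric has moderate growth in algebraic frames \cite{CKS}, and the Hodge norm of $v$ is constant on $Y$. So there are $C_1,C_2$, independent of $Y$, such that the homogeneous coordinates $g^{C_1}(1,x,1/g,a_i)$ are $O_Y((1+|x|)^{C_2})$ on $Y$. On a suitable smooth compactification of $Y$, the hyperplane classes $H_X$ and $H_B$ coming from the two embeddings are nef, and $C_2H_B-H_X$ is effective. Hence $\deg Y\le C_2^d\,\delta(Y)$.

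In \eqref{weier}, the non-minimal equations have codimension $9$, and those with zero discriminant have codimension $8n+1$. Since $h\le8$, a very general projective $h$-plane $\Pi$ avoids both loci. The sum of the $\delta(Y)$ is at most the number of isolated points of $\mathcal Z(R)$ over $\Pi$.

The Weierstrass surfaces over $\Pi$ have only rational double points, so locally they admit simultaneous resolutions after finite base change \cite{Br}. Resolve these local bases. By compactness, $\Pi$ is covered by the images of finitely many closed balls, near each of which there is a marked smooth family. On these balls a primitive Hodge class satisfies $\|v\|^2\ll|v^2|$, so only $O(R^\ell)$ lattice vectors occur. The number of connected components of the zero set of the period equations of $v$ in a ball is bounded independently of $v$, by Gabrielov's theorem \cite{Ga} for the compact semianalytic family with parameter $v/\|v\|$.
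\end{proof}

\subsection{Interpolation}
Write $\hgt$ for the absolute logarithmic Weil height, using Euclidean norms at infinite places. For an irreducible $\Qb$-variety $Y$ in affine space, let $\mu(Y)$ be the infimum of those $H$ for which the points of height at most $H$ are Zariski dense. Zhang's inequality \cite[Thm.~5.2]{Zh} bounds the Chow height of $Y$ by $O(\deg Y\cdot(\mu(Y)+1))$. With the arithmetic B\'ezout theorem \cite[Thm.~3]{Ph}, this gives
\begin{equation}\label{bezout}
\sum_{P\text{ isolated in }Y\cap\Pi}\hgt(P)\ll\deg Y\cdot(\mu(Y)+1)
\end{equation}
for any fixed affine linear subspace $\Pi$ over $\Qb$. The next lemma goes in the opposite direction.

\begin{lem}\label{interp}
Let $R\ge3$, $s\ge1$ and $H\ge\log(Rs)$. Let $Y=Y_v$ for some $v\in\Lambda(R)$. Suppose that at least $(\deg Y)/s$ of the sheets on $Y$ indexed by $\Lambda(R)$ contain an algebraic point of height at most $H$ over $\frac12B_*$. Then $\mu(Y)\ll s^2H$.
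\end{lem}

\begin{proof}
Mark one such point on each of these sheets. We claim that, for a suitable constant $C$, a polynomial of degree at most $D$ vanishes on $Y$ if its restriction to $Y$ vanishes to order $\Theta=\lceil CsD\rceil$ at every marked point. To see this, divide the coordinates $a_i$ by $R$. This preserves degrees and places all the sheets in a fixed bounded set. A ball of fixed radius about a marked point meets its sheet in a closed submanifold. If the polynomial is non-zero on $Y$, Lelong's inequality shows that its divisor has Fubini--Study volume $\gg\Theta$ on each marked sheet. The total volume is $O(D\deg Y)$, which proves the claim.

Let $y$ be one of the coordinates of $X$. Let $Q(u,y)$ be the irreducible equation of the image of $Y$ in $\A^{d+1}$, and put $D=2\deg Q$. Among the polynomials in $(u,y)$ of degree at most $D$, the multiples of $Q$ form a subspace $V$ with $\codim V\ll\dim V$.

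On $\{J_0\ne0\}\subset X$ there are unique horizontal algebraic vector fields $\partial_1,\dots,\partial_d$ tangent to $X$ with $\partial_iu_j=\delta_{ij}$. They do not depend on $Y$, and they are tangent to every sheet. By the claim, $V$ is cut out by the linear forms $G\mapsto(\partial^\alpha G)(P)$ with $|\alpha|<\Theta$ and $P$ marked. Each $\partial_i$ is a fixed polynomial derivation in the coordinates and $1/J_0$. So each of these forms has height $O(\Theta(H+\log\Theta))$, which is $O(\Theta H)$ by Lemma~\ref{degree}. Hadamard's inequality gives $\hgt(V)\ll\Theta H\dim V$ for the Pl\"ucker height.

On the other hand, the products of $Q$ with monomials form a basis of $V$. By Gauss's lemma, their exterior product has norm $\|Q\|^{\dim V}$ at each finite place. At an infinite place, Gelfond's inequality shows that all singular values of multiplication by $Q$ are at least $e^{-O(D)}\|Q\|$. Hence $\hgt(V)\ge(\hgt(Q)-O(D))\dim V$, and so
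\[
\hgt(Q)\ll sH\deg Q .
\]

The degree $\delta$ of $u\colon Y\to\A^d$ is at least $(\deg Y)/s$ by (i). The projection of $Y$ to $\{Q=0\}$ has degree $\delta/\deg_yQ$. Thus $\delta\deg Q/\deg_yQ\le\deg Y$, which gives $\deg Q\le s\deg_yQ$. For a tuple $\zeta$ of roots of unity outside a proper closed subset of $\A^d$, the roots of $Q(\zeta,y)$ therefore have average height
\[
O\big((\hgt(Q)+\deg Q)/\deg_yQ\big)=O(s^2H).
\]
Summing over the coordinates $y$, we find a point of height $O(s^2H)$ in the fibre of $Y$ over each such $\zeta$. These points are Zariski dense.
\end{proof}

\subsection{Induction on the length of a class}
A long lattice vector is an integral combination of two much shorter ones. The common Hodge locus of the shorter vectors supplies the marked points.

\begin{prop}\label{heights}
There is a function $H(R)=R^{o(1)}$ such that, for all but $o(R^\ell)$ vectors $v\in\Lambda\cap R\Omega_1$, the point $(z(v/R),v)$ is algebraic of height at most $H(R)$.
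\end{prop}

\begin{proof}
Let $\mathcal P(R,\eta,H)$ be the assertion that $\mu(Y_v)\le H$ for all but $\eta R^\ell$ vectors $v\in\Lambda(R)$. Let $R'$ be large, and put $q=\lfloor R'^{1/3}\rfloor$ and $R=R'/q$. We claim that for a constant $C\ge1$, all $s\ge1$ and all $H\ge\log(R's)$,
\begin{equation}\label{step}
\mathcal P(R,\eta,H)\ \Longrightarrow\ \mathcal P\big(R',\,C(\eta+1/s),\,Cs^3H\big).
\end{equation}

By (ii), a pair $v_1,v_2\in\Lambda(R)$ from different balls determines an isolated point of the intersection of $Y_{v_1}\times Y_{v_2}$ with the fixed linear space $\{x_1=x_2\in\Pi_*\}$. Distinct pairs give distinct points. Call the pair \emph{good} if this point has height at most $sH$. Apply \eqref{bezout} to all products of two components with $\mu\le H$. By Lemma~\ref{degree}, the resulting points have total height $O(R^{2\ell}H)$. So only $O((\eta+1/s)R^{2\ell})$ pairs fail to be good.

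Let $v\in\Lambda(R')$. By symmetry, suppose that $v=R'(e_3+w)$ with $\|w\|\le\varrho$. There are $\gg(R/q)^\ell$ vectors $v_2\in\Lambda$ with
\[
v_2\equiv-v\pmod{q\Lambda},\qquad\|v_2/R-e_2+w/2\|\le\varrho/4 .
\]
For each of them define $v_1\in\Lambda$ by
\[
v=-qv_1-(q+1)v_2 .
\]
Then $\|v_1/R-e_1+w/2\|\le\varrho/4+O(1/q)$, so $v_i\in R\Omega_i$ for $i=1,2$. A pair determines $v$. Hence all but $O((\eta+1/s)R'^\ell)$ vectors $v$ come from a good pair, and then the sheet of $v$ has a point of height $O(sH)$ over $\frac12B_*$.

Discard every component $Y$ that contains fewer than $(\deg Y)/s$ such sheets. By Lemma~\ref{degree}, this loses $O(R'^\ell/s)$ further vectors. Lemma~\ref{interp} applies to the remaining components and proves \eqref{step}.

Starting from a large $R$, we reach a fixed bounded range of radii after $j\asymp\log\log R$ steps. In that range only finitely many components occur. Take $s=(2C)^j$, and iterate \eqref{step} from $\eta=0$ and $H=\log(Rs)+O(1)$. We obtain $\mathcal P(R,j2^{-j},H_1)$ with $H_1=\exp O((\log\log R)^2)$.

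Finally, embed $Z$ in affine space so that $\iota$ is linear. By (iii), the point $(z(v/R),v)$ is isolated in $(Z\times Y_v)\cap\{\iota(z)=x\}$. By \eqref{bezout}, those with $\mu(Y_v)\le H_1$ have total height $O(R^\ell H_1)$. So we may take $H(R)=H_1\log R$.
\end{proof}

\section{Reduction modulo a prime and exact rank in the rigid cases}

\subsection{Integral models and Frobenius}\label{models}
Apply weak semistable reduction \cite[Thm.~0.3]{AK} to a compactification of the family over $Z_0$. We obtain a smooth projective $\overline Z$ with a normal crossings divisor $\Delta$, and a projective, flat, log smooth and saturated morphism $\bar f\colon\overline\cS\to\overline Z$. The log structures are trivial over $\overline Z\smallsetminus\Delta$, and the generic fibre is a smooth blowup of the elliptic surface. The sheaves $R^i\bar f_*\cO$ and the relative log de Rham cohomology are locally free \cite[\S7]{IKN}.

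We take $Z$ to be the complement of a very ample divisor containing $\Delta$, with the corresponding affine embedding. We choose it small enough that:
\begin{itemize}
\item $Z$ is \'etale over $Z_0$ and has \'etale coordinates $t=(t_1,\dots,t_h)$;
\item $\overline\cS|_Z$ maps to the elliptic family $\cS\to Z$, birationally on each fibre;
\item the de Rham bundle $\cH$ of $T$ has a basis adapted to the Hodge filtration.
\end{itemize}
Using these frames, put $J(x,v)=\det\theta_v$.

Spread everything out over a localization of the ring of integers of a number field $\mathbf k$. We enlarge $\mathbf k$ whenever finitely many further objects are introduced. A \emph{large prime} is a degree one prime of $\mathbf k$ of sufficiently large norm $p$; it gives models over $\Z_p$. Write $\F=\overline{\mathbb F}_p$ and $W=W(\F)$, with Frobenius $\sigma$, and normalize $\val(p)=1$.

For a geometric point $x$ in any characteristic, let $T(x)\subset\Pic(S_x)$ be the orthogonal complement of the fibre, the zero section, and the $r-1$ fixed sections. It is a negative-definite lattice of rank at most $b$; see \cite{Sh}. Our aim is the following count.

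\begin{prop}\label{count}
For every $\eta>0$ there is a non-zero $\psi\in\Qb[Z]$ with the following property. Let $H(R)=R^{o(1)}$. For large $R$ there are at most $\eta R^b$ pairs $(x,v)$ with $x\in Z(\Qb)$, $v\in T(x)$, and
\[
|v^2|\le R^2,\qquad\psi(x)J(x,v)\ne0,\qquad\hgt(x,J(x,v))\le H(R),\qquad\rk T(x)\ge2 .
\]
\end{prop}

At a large prime, $\cH$ underlies a self-dual $F$-crystal. For points $x,y$ of $Z$ over a $p$-adically complete ring with $y\equiv x^p\pmod p$, Frobenius is a map $A(x,y)\colon\cH_y\to\cH_x$. It commutes with parallel transport and multiplies the pairing by $p^2$. For $x\in Z(W)$ the crystalline Frobenius is $\Phi=A(x,\sigma x)\sigma$, and it acts by $p$ on Chern classes. The next estimate is in the spirit of \cite{KT}.

\begin{lem}\label{frob}
For fixed $k$ and large primes, $A(x,y)$ is given modulo $p^k$ by polynomials of degree $O_k(p)$.
\end{lem}

\begin{proof}
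Parallel transport is given by
\begin{equation}\label{taylor}
\varepsilon(x,y)=\sum_\alpha C_\alpha(x)\,(t(y)-t(x))^\alpha/\alpha!,
\end{equation}
where the matrices $C_\alpha$ are regular on the integral model and independent of $p$. If $x\equiv y\pmod p$ and $p$ is large, only the terms with $|\alpha|<k$ matter modulo $p^k$. It therefore suffices to treat $A_\phi(x)=A(x,\phi(x))$, where $\phi$ is the Frobenius lift $t\mapsto t^p$: indeed $A(x,y)=A_\phi(x)\,\varepsilon(y,\phi(x))^{-1}$, and the inverse is a finite geometric series modulo $p^k$.

Near a generic point of $\overline Z\smallsetminus Z$ modulo $p$, let $q$ be a reduced equation of the boundary. Choose a Frobenius lift $\phi'$ with $\phi'^*q=q^p$. By functoriality of log crystalline cohomology \cite[\S6]{Ka1}, the Frobenius for $\phi'$ is regular on the log de Rham bundle of $\bar f$. Over $Z$, that bundle contains $\cH$ as a Frobenius-stable direct summand. The inclusion and a projection have fixed pole orders in our basis, so $A_{\phi'}$ has pole order $O(p)$.

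The functions $t_j^p-\phi'^*t_j$ and the matrices $\phi'^*C_\alpha$ with $|\alpha|<k$ have pole order $O_k(p)$. By \eqref{taylor}, so does $A_\phi=A_{\phi'}\,\varepsilon(\phi'(x),\phi(x))$ modulo $p^k$. Since $\overline Z$ is smooth, the entries of $A_\phi$ extend to sections of $\cO(C_kp)$ modulo $p^k$ for a constant $C_k$. By Serre vanishing, they are polynomials of degree at most $C_kp$.
\end{proof}

\subsection{Nearly integral points are integral}
A small height does not by itself give good reduction, because a highly ramified point can meet the boundary with a tiny valuation. Transversality rules this out.

\begin{lem}\label{good}
There is $0<c<1$ such that the following holds at all large primes. Let $x\in Z(\overline\Q_p)$ and $v\in T(x)$ satisfy $\max(|x|,|J(x,v)|^{-1})\le p^c$. Then $x\in Z(W)$, and $(x,v)$ is the only lift of its reduction $(\bar x,\bar v)$.
\end{lem}

\begin{proof}
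Let $K$ be a finite extension of $W[1/p]$ over which the pair is defined, with degree $e$ and uniformizer $\pi$. Extend $x$ to $\overline Z(\cO_K)$. Choose coordinates $q_1,\dots,q_h$ at its reduction with $\Delta=\{q_1\cdots q_j=0\}$, and write $q_i(x)=u_i\pi^{e_i}$ with $u_i$ a unit for $i\le j$. Put $\cR=W[[\tau,s_1,\dots,s_h]]$, with the log structure of $\tau$. Map $\operatorname{Spec}\cR$ to $\overline Z$ by
\[
q_i=([\bar u_i]+s_i)\tau^{e_i}\quad(i\le j),\qquad q_i=s_i\quad(i>j).
\]
Then $x$ is the specialization $\tau=\pi$, $s=s(\pi)$ for some $s(\tau)\in\tau W[[\tau]]^h$.

The pullback of $\overline\cS$ is log smooth over $\cR$, hence log regular. Choose a log blowup $\cS'$ with free characteristic monoids \cite[Thm.~5.10]{Niz}; if $j=0$, take the pullback itself. Then $\cS'$ is projective and log smooth over $\cR$, and it is flat because the base monoid is $\mathbb N$. Its pullback to $\cO_K$ is log regular with free monoids, hence regular. The log blowup does not change the cohomology of $\cO$ \cite[Thm.~11.3]{Ka2}. So $H^i(\cS',\cO)$ is free of rank $1,0,h$ for $i=0,1,2$, compatibly with base change.

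Pull back the line bundle $v$ and extend it over the regular model. Since $H^1(\cO)=0$, its special fibre deforms uniquely over a closed formal subscheme of $\operatorname{Spf}\cR$. Since $H^2(\cO)$ has rank $h$, this subscheme is cut out by $h$ equations $f=(f_1,\dots,f_h)$; compare \cite[\S1]{De}. If $j=0$, we take $f$ independent of $\tau$.

Consider a solution of $f=0$ with $\tau\neq0$ in a complete discrete valuation ring $V$. Its line bundle is algebraic by Grothendieck's existence theorem. Let $\ob\colon V^h\to H^2(\cS'_V,\cO)\simeq V^h$ be the obstruction to extending it along a first-order change of $s$. Modulo every power of the maximal ideal, $\ob$ and $\partial f/\partial s$ have the same kernel. Their determinants therefore have the same valuation.

For $V=\cO_K$, the map $\ob\otimes K$ is $\pm\theta_v$, written in integral frames of the log tangent bundle and of $R^2\bar f_*\cO$. These frames differ from those defining $J$ by poles of bounded order along $\overline Z\smallsetminus Z$. Hence $\val\det(\partial f/\partial s)=O(c)$ at $x$, and we choose $c$ to make this less than $1/2$.

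Now use $\cO_K/p\simeq\F[\tau]/\tau^e$. In $\F[[\tau]]$ we have $f(\tau,s(\tau))\equiv0\pmod{\tau^e}$, while the Jacobian determinant has order less than $e/2$. Hensel's lemma gives an exact solution $s'\in\tau\F[[\tau]]^h$ with non-zero Jacobian determinant.

Its generic point is an $\F((\tau))$-point of the relative Picard scheme of $\overline\cS$ over $(\overline Z\smallsetminus\Delta)_\F$. The tangent space there is the generic kernel of $\ob$, which is zero. This scheme is locally of finite type over $\F$, so the point factors through an isolated $\F$-point. Thus all the $q_i$ are constant on our solution, which forces $j=0$ and $s'=0$. The Jacobian determinant is then a unit, so $f$ has a unique zero $s$ in the open unit polydisc, and it is defined over $W$. Finally, $|x|\le p^c<p$ gives $x\in Z(W)$.
\end{proof}

\subsection{Reductions of points with two additional classes}

\begin{lem}\label{few}
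There are a dense open set $Z'\subset Z$ and a constant $C$ such that, at every large prime, the points $x\in Z'(W)$ whose geometric generic fibre has $\rk T(x)\ge2$ have at most $p^C$ distinct reductions.
\end{lem}

\begin{proof}
Take $Z'$ and the $\Gamma_\alpha$ from Lemma~\ref{rigid}, and put $W_k=W/p^k$. Let $E_p(k,\rho)\subset Z'(\F)$ be the set of reductions of those $x\in Z'(W_k)$ for which $F^1_x$ has a $\Phi$-stable direct summand of rank $\rho$. In matrices, we ask for a $b\times\rho$ matrix $m$ with columns in $F^1$, and matrices $m',m''$, such that
\begin{equation}\label{witt}
m'm=1,\qquad A(x,\sigma x)\,\sigma(m)=m\,m''.
\end{equation}
The saturated span of two independent Chern classes is such a summand. So the reductions in the statement lie in $E_p(k,2)$ for every $k$.

By Lemma~\ref{frob}, in Witt coordinates these conditions are equations of degree $p^{O_k(1)}$ in $O_k(1)$ variables. By B\'ezout's theorem they define a variety with $p^{O_k(1)}$ irreducible components. Thus $E_p(k,\rho)$ has $p^{O_k(1)}$ elements whenever it is finite. It suffices to prove that \emph{for each $\rho\ge2$ there is a $k$ such that $E_p(k,\rho)$ is finite at all large primes.}

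We use descending induction; the sets are empty for $\rho>b$. Suppose that $k_0$ works for all ranks greater than $\rho$, but that no $k$ works for $\rho$. For every $k$, choose a large prime $p=p_k>k$ with $E_p(k,\rho)$ infinite.

Only finitely many $\bar x$ satisfy $(\bar x^{p^i},\bar x^{p^j})\in\Gamma_\alpha$ for some $\alpha$ and $i<j<b^2$. Indeed, Frobenius has zero differential and $\Gamma_\alpha$ is unramified over the second factor, so these intersections have zero tangent spaces. In the solution variety of \eqref{witt}, choose a curve on which $\bar x$ is non-constant. Choose a smooth point of it whose image in $Z'$ avoids this finite set and all $E_p(k_0,\rho')$ with $\rho'>\rho$.

Write a local parameter of the curve as $s^{p^{k-1}}$. The natural embedding
\[
W_k\big(\F[[s^{p^{k-1}}]]\big)\longrightarrow W_k[[s]]
\]
commutes with Frobenius when $\sigma(s)=s^p$. Applying it and lifting, we obtain $x(s)\in Z'(W[[s]])$, non-constant modulo $p$, and $m(s)$ with columns in $F^1$, satisfying \eqref{witt} modulo $p^k$. Normalize a $\rho\times\rho$ block of $m(s)$ to be the identity, and put
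\[
x_i(s)=\sigma^i(x(s)),\qquad g_i(s)=A(x_0(s),x_1(s))\cdots A(x_{i-1}(s),x_i(s)).
\]
Then the columns of $g_i(s)\sigma^i(m(s))$ lie in the span of $m(s)$ modulo $p^k$.

We make these congruences exact using a non-principal ultrafilter on the set of $k$. On $\prod_k\cO_{\C_{p_k}}$, take the limit of the valuations along the ultrafilter. Divide by the elements of infinite valuation and invert $(p_k)_k$. This gives a valued field $\mathbb K\supset\mathbf k$. The rings $W$ give a discretely valued subfield $\mathbb K_0$ with an automorphism $\sigma$.

Setting $s=0$, we obtain points $x_i$, similitudes $g_i$, and a $\Phi$-stable $\rho$-plane $M\subset F^1$ over $\mathbb K_0$, with $g_iF^1=\Phi^iF^1$. The chain $\bigcap_{i<j}\Phi^iF^1$ decreases strictly until it reaches the largest $\Phi$-stable subspace of $F^1$. So every block intersection in \eqref{block} equals that subspace. If its dimension were $\rho'>\rho$, its saturated lattice would place the chosen points in $E_p(k_0,\rho')$ for almost all $k$. Hence it equals $M$, and we have a configuration. It avoids the $\Gamma_\alpha$, so it is rigid by Lemma~\ref{rigid}.

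Write \eqref{conf} as power series $f_j(z)$ in the differences $z$ of the coordinates $t(x_i)$ and of the entries of $m$. By rigidity there is a $\mu$ such that every monomial of degree $\mu$ is a polynomial combination of the $f_j$ modulo $\fm^{\mu+1}$.

Fix a large integer $\nu$. For each $k$, the vector
\[
z(s)=\big((t(x_i(s))-t(x_i(0)))_i,\ m(s)-m(0)\big)
\]
vanishes at $s=0$ and is non-zero modulo $p$. Its Gauss norm increases continuously from $0$ to $1$ with the radius. So there is $s_k$ in the open unit disc of $\C_p$ at which the least valuation of its entries is $\nu$. Horizontality gives
\[
g_i(s_k)=\varepsilon(x_0(0),x_0(s_k))^{-1}\,g_i(0)\,\varepsilon(x_i(0),x_i(s_k)).
\]
Hence the specializations at $s_k$ satisfy \eqref{conf} in $\mathbb K$.

By \eqref{taylor}, $\alpha!$ times the coefficient of $z^\alpha$ in $f_j$ has valuation at least $-2b^2$. The truncations of the $f_j$ at degree $\mu$ therefore have valuation at least $(\mu+1)\nu-O(1)$ at this solution. So do all monomials of degree $\mu$, with constants independent of $\nu$. But one such monomial has valuation $\mu\nu$. This is a contradiction for large $\nu$.
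\end{proof}

\subsection{Supersingular fibres}

\begin{lem}\label{ss}
For every $\eta>0$ there is a dense open set $Z'\subset Z$ such that, at all large primes,
\[
\sum_{\bar x\in Z'(\F),\ \rk T(\bar x)=b}|\det T(\bar x)|^{-1/2}\le\eta .
\]
\end{lem}

\begin{proof}
Let $\bar x$ be such a point, and let $H$ be the crystal at $\bar x$. By Mazur's theorem \cite[Thm.~8.26]{BO}, $\Phi^{-1}(p^iH)$ reduces onto $F^i$ for $i=1,2$. Let $N_i\subset H/p$ be the image of $\Phi^i$, and put $\rho_i=\dim N_i$ for $i\ge1$. The $N_i$ are isotropic, $\rho_1=h$, and $\rho_{i+1}$ is the rank of $N_i$ modulo $F^1$.

The dual lattice $H^+=(T(\bar x)\otimes W)^\vee\supset H$ is stable under $\Phi/p$. So $\Phi$ is nilpotent modulo $p$, and the $\rho_i$ decrease strictly to zero. Put $a=\operatorname{length}(H^+/H)$. Since $H$ is self-dual, $|\det T(\bar x)|\ge p^{2a}$. Let $Q_i$ be the image of $p^iH^+\cap H$ in $H/p$. Then $Q_i\supset N_i$, and elementary divisors give
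\[
a=\sum_{i\ge1}\dim Q_i\ge\sum_{i\ge1}\rho_i\ge h .
\]

Suppose that $a=\sum\rho_i$, so that $Q_1=N_1$. Choose $u\in\Phi H$ reducing to a non-zero vector of $N_1\cap F^1$. Then $\Phi u/p\in pH^+\cap H$, so $\Phi u/p\equiv\Phi u'\pmod p$ for some $u'\in H$. Thus $\Phi(u-pu')\in p^2H$, and $u$ reduces into $F^2$. We conclude that
\[
a\ge1+\sum\rho_i\qquad\text{or}\qquad N_1\cap F^2\ne0 .
\]
There are finitely many possible sequences $(\rho_i)$. It therefore suffices to prove the following, for any fixed positive integer $\kappa$, on a suitable $Z'$ and with constants independent of $\kappa$:
\begin{enumerate}
\item[(a)] $O(p^{\sum\rho_i})$ points have a given sequence $(\rho_i)$ decreasing to zero;
\item[(b)] $O((p/\kappa)^h)$ points have $N_1\cap F^2\ne0$.
\end{enumerate}

For (a), write $A$ for the Frobenius matrix modulo $p$. Its columns are horizontal sections of $\cH$, because a Frobenius lift has zero differential modulo $p$. So are the columns of $A_i=AA^{(p)}\cdots A^{(p^{i-1})}$, where the powers are taken entrywise. These columns span $N_i$ and have degree $O(p^i)$ by Lemma~\ref{frob}.

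Work on the open set where $\rk A_i\ge\rho_i$ for all $i$. For $\rho_i>0$, let $D_i$ be the closed subset where $A_i$ has rank at most $e=\rho_{i+1}$ modulo $F^1$. Near a point of $D_i$, some $e+1$ columns of $A_i$ span a horizontal isotropic subbundle, and it meets $F^1$ along $D_i$. The isotropic $(e+1)$-planes meeting $F^1$ have codimension at least $h-e$: lying in $F^1$ imposes $h$ conditions on an isotropic line, and a line in the plane has $e$ parameters. By Lemma~\ref{flat}, $\dim D_i\le\rho_{i+1}$ on a suitable $Z'$.

Starting in dimension $\rho_1=h$, we may therefore cut properly by $\rho_i-\rho_{i+1}$ general combinations of the equations of $D_i$, for $i=1,2,\dots$ in turn. B\'ezout's theorem gives (a), since $\sum i(\rho_i-\rho_{i+1})=\sum\rho_i$.

For (b) we use auxiliary polynomials, as in Stepanov's method. Let $\Sigma\subset\OG_h$ consist of the planes meeting $F^2$, and let $\delta$ be its fibre dimension. Lying in $F^2$ imposes $b-h-1$ conditions on an isotropic line, so the fibres of $\Sigma$ have codimension at least $b-2h$.

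Over the function field of $Z$, consider the forms $P$ of degree $D$ on $\bigwedge^h\cH$ such that $\nabla^\alpha P$ vanishes on $\Sigma$ for all $|\alpha|<\kappa D$. By Leibniz's rule they form a linear subspace, of codimension $O(\kappa^hD^{\delta+h})$. A projective variety of dimension $\delta+h+1$ imposes at least $\binom{D+\delta+h+1}{D}$ conditions on forms of degree $D$. So we can fix a large $D$, and finitely many such $P$ with regular coefficients, whose common zero set has generic fibre dimension at most $\delta+h$. Its codimension in the generic fibre of $\OG_h$ is at least $b-3h\ge h$. Shrink $Z'$ so that these properties hold in every fibre and Lemma~\ref{flat} applies to this zero set.

Modulo $p$, the wedge $\omega$ of the $h$ non-zero columns of $A$ is a horizontal Pl\"ucker vector for $N_1$, of degree $O(p)$. For large $p$, the functions $P(\omega)$ have degree $O(Dp)$. They have finitely many common zeros on $Z'$ by Lemma~\ref{flat}. Since $\partial^\alpha(P(\omega))=(\nabla^\alpha P)(\omega)$ and $p>\kappa D$, they vanish to order at least $\kappa D$ at each point counted in (b). B\'ezout's theorem for $h$ general combinations bounds the number of these points by $O((Dp)^h/(\kappa D)^h)$.
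\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition~\ref{count}]
Choose $Z'=\{\psi\ne0\}$ satisfying Lemmas~\ref{few} and~\ref{ss}, and let $C\ge1$ be the exponent in Lemma~\ref{few}. Let $\Xi$ be the set of pairs to be counted. They are isolated points of a scheme of finite type, so $\Xi$ is finite. It is stable under $\operatorname{Gal}(\Qb/\mathbf k)$.

Put $P=R^{1/(2C)}$. There are $\gg P/\log P$ degree one primes of norm $p\in[P,2P]$. Above each, fix an embedding $\Qb\to\overline\Q_p$. Since $\Xi$ is Galois stable, the definition of the height gives
\[
\sum_p\ \sum_{(x,v)\in\Xi}\log\max\big(1,|x|_p,|\psi(x)|_p^{-1},|J(x,v)|_p^{-1}\big)\ll_\eta(H(R)+1)\,|\Xi| .
\]
As $H(R)=o(P)$, at one of these primes the maximum is at most $p^c$ for at least half of $\Xi$. By Lemma~\ref{good}, these pairs have $x\in Z(W)$ and are determined by their reductions $(\bar x,\bar v)$. Moreover $x\in Z'(W)$, since $\val\psi(x)$ is an integer less than one. By Lemma~\ref{few}, there are at most $p^C$ possibilities for $\bar x$.

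All successive minima of $T(\bar x)$ are at least one. By Minkowski's second theorem, its number of vectors of length at most $R$ is $O(R^{b-1})$ if its rank is less than $b$, and $O(R^{b-1}+R^b|\det T(\bar x)|^{-1/2})$ otherwise. Lemma~\ref{ss} now gives
\[
|\Xi|\ll p^CR^{b-1}+\eta R^b,
\]
with a constant depending only on $b$. The first term is $O_\eta(R^{b-1/2})$. Rescaling $\eta$ finishes the proof.
\end{proof}

\begin{thm}\label{critical}
In the setting of \S\ref{setup}, the proportion of $v\in\Lambda\cap R\Omega_1$ for which the surface at $z(v/R)$ has Mordell--Weil rank exactly $r$ tends to one as $R\to\infty$.
\end{thm}

\begin{proof}
There are $\asymp R^\ell$ such vectors. Fix $\eta>0$ and take $\psi$ from Proposition~\ref{count}. By (iii), the set $\{w\in\Omega_1:\psi(z(w))=0\}$ is compact of measure zero. So $\psi(z(v/R))=0$ for only $o(R^\ell)$ vectors $v$. Discard these, and the exceptions in Proposition~\ref{heights}.

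Put $D_0=|\det(\gamma_i\cdot\gamma_j)_{i,j<r}|$. For a remaining $v$, put $x=z(v/R)$, and let $v'\in T(x)$ be $D_0$ times the orthogonal projection of $v$ to $T_\Q$. Then $|v'^2|\ll R^2$. Since $\gamma_1,\dots,\gamma_{r-1}$ are Hodge throughout $Z$, we have $\theta_{v'}=D_0\theta_v$. Thus $J(x,v')$ is non-zero, and $(x,J(x,v'))$ has height $R^{o(1)}$.

Each pair $(x,v')$ comes from $O(R^{r-1})$ vectors $v$. By Proposition~\ref{count}, we have $\rk T(x)\ge2$ for only $O(\eta R^{b+r-1})=O(\eta R^\ell)$ of the remaining vectors. For all the others, the Mordell--Weil rank is $r-1+\rk T(x)=r$. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
We first check that every non-empty open set $U$ contains a surface of $\Wsb$ with rank exactly $r$ and a transverse basis. For $n=2$ this is \cite[Thm.~3.13]{Park}, transversality being automatic by local Torelli. For $n\ge3$ and $rh<N$ it follows from Theorem~\ref{lattices}. For $n\ge3$ and $rh=N$ it follows from Theorem~\ref{critical}. There $(\gamma_1,\dots,\gamma_{r-1})$ is transverse on $B_1$ and $v$ is transverse on its Hodge locus $Z$, so the whole tuple is transverse. This property depends only on the rational span.

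Apply this to open sets $U_m$ shrinking to the given point. Choose $U_m$ to omit the surfaces already selected and, by (P3), to contain no surface with a non-zero section of height at most $m$. This gives (1) and (2), and (3) follows from (P4). The first assertion of the corollary is now immediate.

Suppose finally that $r(n-1)>10n-2$. For $n=2$ no surface has rank at least $r$. For $n\ge3$, Proposition~\ref{ZP} shows that a point of $B_1^\circ$ of rank at least $r$ is isolated in the Hodge locus of its lattice. There are only countably many such points, and the image of $B_1^\circ$ is a dense open substack.
\end{proof}

\end{document}
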